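\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newcommand{\FZip}{F\textup{-Zip}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\VV}{\mathbb V}
\newcommand{\TT}{\mathbb T}
\newcommand{\sB}{\mathsf B}
\newcommand{\sP}{\mathsf P}
\newcommand{\sH}{\mathsf H}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
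\DeclareMathOperator{\GL}{GL}

\title{The geometry of the stack of derived $F$-zips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stack of derived $F$-zips is known to be locally geometric. We find its exact level of geometricity, give an explicit atlas and decide for which types it is smooth. We classify its geometric points. An indecomposable derived $F$-zip has continuous moduli precisely when its Euler characteristic vanishes, and this tells us for which types the finiteness theorem of Moonen and Wedhorn survives. For every type we obtain a finite stratification, whose codimensions and closure relations we compute.
\end{abstract}

\maketitle

\section{Introduction}

An $F$-zip in characteristic $p>0$ is a vector bundle with a descending and an ascending filtration whose graded pieces are identified up to Frobenius twist. De Rham cohomology provides examples whenever the Hodge spectral sequence degenerates and has locally free terms. The notion is useful because its moduli stack is well understood. Moonen and Wedhorn \cite{MW} showed that there are finitely many $F$-zips of each type over an algebraically closed field, and they listed them. The specializations among these are given by a twisted Bruhat order \cite{Wed,He,PWZ}.

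To remove the degeneration hypothesis, Yaylali \cite{Yay} replaced bundles by perfect complexes. A \emph{derived $F$-zip} over an animated $\FF_p$-algebra is a tuple $\cF=(C^\bullet,D_\bullet,\phi,\varphi_\bullet)$. Here $C^\bullet$ and $D_\bullet$ are a descending and an ascending bounded perfect filtration, $\phi$ identifies their colimits with one complex $M$, and the $\varphi_i\colon(\gr^iC)^{(1)}\to\gr^iD$ are equivalences. Every smooth proper morphism of $\FF_p$-schemes has a derived $F$-zip. The main theorem of \cite{Yay} says that the derived stack $\FZip$ of these objects is locally geometric and locally of finite presentation. More precisely, let $\FZip^{[a,b],S}$ be the substack where the graded pieces have Tor-amplitude in $[a,b]$ and vanish outside a finite set $S$. Then $\FZip^{[a,b],S}$ is $(b-a+1)$-geometric \cite[Theorems 3.26 and 3.45]{Yay}.

In this article we sharpen this theorem and describe the stack whose existence it asserts.

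\subsubsection*{The stack}
A \emph{type} is a finitely supported function $\tau\colon\ZZ^2\to\ZZ_{\ge0}$. We call the first coordinate the \emph{weight} and the second the \emph{degree}. A derived $F$-zip over a field has type $\tau(i,n)=\dim H^n(\gr^iC)$. For a smooth proper variety, this is the Hodge number $h^{i,n-i}$. The points of type at most $\tau$ form an open substack $\FZip^{\le\tau}$. We put
\[
I_n=\{i\mid \tau(i,n)\neq0\},\qquad h_n=\sum_i\tau(i,n).
\]

\begin{theorem}[\textit{cf.} Theorems \ref{atlas}, \ref{level}, \ref{smooth} and Proposition \ref{tangent}]\leavevmode
\begin{enumerate}
\item The stack $\FZip^{[a,b],S}$ is $(b-a)$-geometric. If $S\ne\emptyset$, it is not $(b-a-1)$-geometric.
\item The stack $\FZip^{\le\tau}$ is quasi-compact of virtual dimension $0$. Its truncation has an explicit smooth atlas by schemes of acyclic complexes.
\item The stack $\FZip^{\le\tau}$ is smooth if and only if
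\begin{equation}\tag{S}
\max I_n\le\min I_m\quad\text{or}\quad\min I_n>\max I_m\qquad\text{for all }n<m\text{ with }I_n,I_m\neq\emptyset.
\end{equation}
\end{enumerate}
\end{theorem}

\subsubsection*{Its points}
Let $\Gamma$ be the quiver with vertex set $\ZZ^2$ and one arrow $(i,n)\to(j,m)$ whenever
\begin{equation}\label{arrows}
m=n,\qquad\text{or}\qquad |m-n|=1\ \text{ and }\ (-1)^n(m-n)(j-i)>0.
\end{equation}
A \emph{band} in a quiver is a closed directed path, taken up to rotation, that is not a power of a shorter one. The \emph{content} of a band $\gamma$ in $\Gamma$ is the type that counts its visits to each vertex. Its \emph{Euler characteristic} $\chi(\gamma)$ is the sum of $(-1)^n$ over these visits. We say that the degrees $n$ and $n+1$ are \emph{linked} if $I_n,I_{n+1}$ are non-empty, $\min I_n<\max I_{n+1}$ and $\max I_n>\min I_{n+1}$.

\begin{theorem}[\textit{cf.} Theorems \ref{points} and \ref{finite}]
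Over an algebraically closed field $k$, every derived $F$-zip is a direct sum of indecomposable ones, uniquely up to equivalence and order. The indecomposable ones are
\begin{itemize}
\item one object $\cF(\gamma)$ for each band with $\chi(\gamma)\ne0$;
\item objects $\cF(\gamma,\lambda,m)$, with $\lambda\in k^\times$ and $m\ge1$, for each band with $\chi(\gamma)=0$.
\end{itemize}
The set $\pi_0\FZip^{\le\tau}(k)$ is finite if and only if
\begin{equation}\tag{F}
\sum_{m\text{ linked to }n}h_m\le1\qquad\text{for every }n\text{ with }h_n\ge2.
\end{equation}
\end{theorem}

So the finiteness theorem of \cite{MW} is false for derived $F$-zips. It already fails for the Hodge numbers of a supersingular Enriques surface. What remains true for all types is that there are finitely many \emph{families}.

\subsubsection*{Its strata}
Let $|\FZip^\tau|$ be the space of points of type exactly $\tau$, and let $\mathcal B(\tau)$ be the finite set of multisets of bands of total content $\tau$. For $\pi\in\mathcal B(\tau)$, let $X_\pi\subseteq|\FZip^\tau|$ consist of the points whose bands form $\pi$, where $\cF(\gamma,\lambda,m)$ contributes $\gamma$ with multiplicity $m$. We will identify $\pi$ with a matching of an ordered set. Matchings have an explicit length $\ell$, a Bruhat order $\le$ and an action of $W=\prod_{v\in\ZZ^2}\mathfrak S_{\tau(v)}$.

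\begin{theorem}[\textit{cf.} Theorem \ref{closure}]
The $X_\pi$ are irreducible and locally closed, and in $|\FZip^\tau|$ we have
\[
\overline{X_\pi}=\bigsqcup_{\pi'\preceq\pi}X_{\pi'},\qquad\text{where $\pi'\preceq\pi$ means that $y\pi'y^{-1}\le\pi$ for some $y\in W$}.
\]
For $\pi'\preceq\pi$, the codimension of $X_{\pi'}$ in $\overline{X_\pi}$ is $\ell(\pi)-\ell(\pi')$.
\end{theorem}

For $\tau$ concentrated in one degree, we recover the classical results for $\GL_n$. One would like the closure of $X_\pi$ to be a union of strata in all of $|\FZip|$, where the type may jump. We show in Proposition \ref{jump} that this is false. We do not determine all specializations between different types, nor the closure of a single point of a non-trivial family.

The idea behind all three theorems is to join the two filtrations end to end. This turns a derived $F$-zip into one filtered acyclic complex, so that the moduli problem becomes a conjugation problem for matrices of square zero.

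\subsubsection*{Relation to earlier work}
Gardner and Madapusi \cite{GM} prove algebraicity for perfect $F$-gauges of weights $0,1$, using $F$-zips as a tool. Classifications by bands go back to Gelfand--Ponomarev and Kraft; see \cite{BC} for a general semilinear version and \cite{Zha} for an application to torsion $F$-gauges. Derived $F$-zips are perfect complexes on a quotient of a Frobenius-pinched projective line \cite[Corollary 3.87]{Yay}, and the closest model for our list is that of Burban and Drozd \cite{BD} for nodal curves. We give a direct proof, by a version of the refinement that produces Oort's canonical and final filtrations \cite{Oort,MW}. The normal form in Section \ref{sec:borel} is Barannikov's \cite{Bar}, and the Bruhat order there is a graded variant of those in \cite{Mel,BR}. The passage from bands to matchings is the Gessel--Reutenauer bijection \cite{GR}. The use of flags and the minimal length argument in Section \ref{sec:strata} follow \cite{He,PWZ,GK}.

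\subsection*{Structure of this paper}
Section \ref{sec:stack} constructs the atlas and computes the level of geometricity and the tangent complex. Section \ref{sec:borel} treats Borel orbits of acyclic complexes. We classify the points in Section \ref{sec:points} and study the strata in Section \ref{sec:strata}. Section \ref{sec:appl} contains examples and the counterexample for varying type.

\subsection*{Assumptions and notation}
We work over $\FF_p$; the stack over any other base is obtained by base change. The letter $k$ denotes an algebraically closed field of characteristic $p$, with Frobenius $\sigma$. We index complexes cohomologically, whereas \cite{Yay} uses homological indices. Geometricity is meant as in \cite{Yay,TV08}, so $(-1)$-geometric means affine. The truncation $t_0$ is restriction to discrete rings.

For a perfect $A$-module $N$, let $\VV(N)$ be the stack $A'\mapsto\Omega^\infty(N\otimes_AA')$. We use the following facts from \cite{TV07} and \cite[Section 2.5]{Yay}. The stack $\Perf$ is locally geometric and locally of finite presentation. The vanishing of a perfect complex and bounds on its Tor-amplitude are open conditions. If $N$ has Tor-amplitude in $[-m,e]$ with $m\ge0$, then $\VV(N)$ is $(m-1)$-geometric and locally of finite presentation, and it is smooth if $e\le0$.

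\section{The stack of derived $F$-zips}\label{sec:stack}

\subsection{Derived $F$-zips as acyclic complexes}
After a translation, we may assume that all weights lie in $\{1,\dots,r\}$. Let $\Fil_N$ be the stack of chains $0=K_0\to K_1\to\dots\to K_N$ of perfect complexes. Taking graded pieces gives a morphism $\Fil_N\to\Perf^N$. To a derived $F$-zip we attach the chain
\[
K_j=C^{r+1-j},\qquad K_{r+j}=\cofib(D_j\to M)\qquad(0\le j\le r).
\]
It satisfies $K_{2r}\simeq0$, and its graded pieces are $\gr^rC,\dots,\gr^1C,\gr^1D[1],\dots,\gr^rD[1]$. We recover $D_j$ as $\fib(K_r\to K_{r+j})$. Hence the stack of derived $F$-zips with weights in $\{1,\dots,r\}$ is the open substack $\{K_{2r}\simeq0\}$ of
\begin{equation}\label{Y}
\Fil_{2r}\times_{\Perf^{2r}}\Perf^r,
\end{equation}
where $(P_1,\dots,P_r)$ is sent to $(P_r,\dots,P_1,P_1^{(1)}[1],\dots,P_r^{(1)}[1])$. The fiber of $\Fil_j\to\Fil_{j-1}\times\Perf$ over $(K_\bullet,P)$ is $\VV(\Hom(P[-1],K_{j-1}))$. In particular, we see again that $\FZip$ is locally geometric and locally of finite presentation.

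\begin{construction}\label{model}
Fix a type $\tau$. For $v=(i,n)$ we take two copies $v_C$ and $v_D$ of $\{1,\dots,\tau(v)\}$, called \emph{blocks}. The block $v_C$ has degree $n$ and \emph{level} $r+1-i$. The block $v_D$ has degree $n-1$ and level $r+i$. Let $\Omega$ be the disjoint union of all blocks. We order it first by degree, then by level, then by the index within a block. This also orders the blocks. Let $\KK$ be the graded $\FF_p$-vector space with basis $\Omega$.

Let $Z_\tau$ be the scheme of acyclic differentials $d$ on $\KK$ that do not raise the level and whose level-preserving components $d_j$ satisfy
\[
d_{r+i}=-d_{r+1-i}^{(p)}\qquad(1\le i\le r).
\]
Here $(p)$ raises all matrix entries to the $p$-th power. The scheme $Z_\tau$ is quasi-affine of finite type. Filtering by level, we obtain from \eqref{Y} a morphism $Z_\tau\to t_0\FZip^{\le\tau}$, $d\mapsto\cF_d$.
\end{construction}

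\begin{lem}\label{twisted}\leavevmode
\begin{enumerate}
\item Let $P_1,\dots,P_N$ be bounded complexes of finite free modules on an affine scheme $U$. Let $\mathrm{Tw}$ be the $U$-scheme of block upper triangular differentials on $\bigoplus P_j$ that have the given differentials on the diagonal. Then $\mathrm{Tw}\to t_0(U\times_{\Perf^N}\Fil_N)$ is smooth and surjective.
\item For a finite-dimensional graded vector space $E$, the scheme $\mathrm{Com}(E)$ of differentials on $E$ is smooth over $t_0\Perf$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be a bounded complex of finite free modules, with stupid truncations $L^{\ge0}$ and $L^{<0}$. The map $\VV(L^{\ge0})\to\VV(L)$ is a base change of the zero section of $\VV(L^{<0})$. That section is surjective with smooth fiber $\VV(L^{<0}[-1])$. Moreover, $t_0\VV(L^{\ge0})$ is the scheme of $0$-cycles of $L$. So this scheme maps smoothly onto $t_0\VV(L)$, and isomorphically if $L^{<0}=0$. Now take $L=\Hom(P_j[-1],K_{j-1})$, whose $0$-cycles are the possible $j$-th columns of the differential. Induction on $j$ gives (1).

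For (2), let $E$ live in degrees $n_1>\dots>n_N$ and put $P_j=E^{n_j}[-n_j]$. In this case $L^{<0}=0$ at every step. Thus $\mathrm{Com}(E)$ is the truncation of the stack of chains with graded pieces identified with the $P_j$. Such a chain ending in a given complex $Q_0$ amounts to successive choices of maps $P_j\to Q_{j-1}$, with cofibers $Q_j$, such that $Q_N\simeq0$. This forces $Q_{j-1}$ to have Tor-amplitude at most $n_j$. That condition is open, and where it holds the stack of maps $P_j\to Q_{j-1}$ is smooth. The condition $Q_N\simeq0$ is open too.
\end{proof}

\begin{theorem}\label{atlas}
The morphism $Z_\tau\to t_0\FZip^{\le\tau}$ is smooth, and its image contains every point of type $\tau$. Hence $\coprod_{\tau'\le\tau}Z_{\tau'}$ is a smooth atlas of $t_0\FZip^{\le\tau}$, and $\FZip^{\le\tau}$ is quasi-compact.
\end{theorem}

\begin{proof}
Let $E_i$ have dimension $\tau(i,n)$ in degree $n$. By Lemma \ref{twisted}(2), the scheme $U=\prod_i\mathrm{Com}(E_i)$ is smooth over $t_0\Perf^r$. Apply Lemma \ref{twisted}(1) to the $2r$ complexes on $U$ prescribed by \eqref{Y}. Then $\mathrm{Tw}$ is smooth over the truncation of \eqref{Y}, and $Z_\tau$ is the preimage of the open substack $\{K_{2r}\simeq0\}$. The points of type $\tau$ are reached over the origin of $U$.
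\end{proof}

\subsection{Geometricity and the tangent complex}
For derived $F$-zips $\cF,\cF'$, let $N_C$ and $N_D$ be the complexes of filtered maps $C^\bullet\to C'^\bullet$ and $D_\bullet\to D'_\bullet$. Put
\[
N_M=\Hom(M,M'),\qquad N_{\gr}=\bigoplus_i\Hom(\gr^iD,\gr^iD'),\qquad N_D^<=\fib(N_D\to N_{\gr}).
\]
The complex $N_C$ is an iterated extension of the $\Hom(\gr^iC,\gr^jC')$ with $j\ge i$. Likewise, $N_D^<$ is an iterated extension of the $\Hom(\gr^iD,\gr^jD')$ with $j<i$.

\begin{theorem}\label{level}
The stack $\FZip^{[a,b],S}$ is $(b-a)$-geometric. If $S\neq\emptyset$, it is not $(b-a-1)$-geometric.
\end{theorem}

\begin{proof}
Put $m=b-a$. We know that the stack has a smooth atlas, so for the first claim it suffices to show that its diagonal is $(m-1)$-geometric. The stack of morphisms $\cF\to\cF'$ is
\[
\VV(N_C)\times_{\VV(N_M)\times\VV(N_{\gr})}\VV(N_D).
\]
All four complexes have Tor-amplitude in $[-m,m]$, so this fiber product is $(m-1)$-geometric. The equivalences are the morphisms that are invertible on each $\gr^iC$. They form an open substack, which settles the case $m\ge1$. For $m=0$, they form the locus where the ranks agree and certain determinants are invertible, and this locus is affine.

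An $(m-1)$-geometric stack has $m$-truncated values on discrete rings \cite[Lemma 2.1.1.2 and Proposition 2.2.4.4]{TV08}. Let $\mathcal L$ be a classical $F$-zip of rank one over $k$ with weight in $S$, and put $\cF=\mathcal L[-a]\oplus\mathcal L[-b]$. If $m\ge1$, then $\pi_{m+1}(\FZip(k),\cF)$ is the group of homotopy classes of maps $\cF[m]\to\cF$, which contains $\mathrm{id}_{\mathcal L}\neq0$. If $m=0$, exchanging the summands is a non-trivial automorphism. This proves the second claim.
\end{proof}

\begin{prop}\label{tangent}
With $\cF'=\cF$, the tangent complex of $\FZip$ at $\cF$ is
\[
\TT_\cF=\cofib(N_C\oplus N_D^<\longrightarrow N_M).
\]
Its Euler characteristic is $0$.
\end{prop}

\begin{proof}
The stack $\FZip$ is the fiber product of the stacks of descending and of ascending filtrations over the stack of pairs consisting of a complex and a graded complex. Their tangent complexes are $N_C[1]$, $N_D[1]$ and $(N_M\oplus N_{\gr})[1]$ (see \cite[Corollary 3.17]{TV07}). The Frobenius of a trivial square-zero extension $A\oplus N$ factors naturally through $A$; this is clear for polynomial rings and free modules, and extends by animation. So the differential $N_C\to N_{\gr}$ of $C^\bullet\mapsto(\gr C)^{(1)}$ is zero, and the formula follows. With $\chi_i=\chi(\gr^iC)=\chi(\gr^iD)$, we get
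\[
\chi(\TT_\cF)=\Big(\sum_i\chi_i\Big)^2-\sum_{j\ge i}\chi_i\chi_j-\sum_{j<i}\chi_i\chi_j=0.\qedhere
\]
\end{proof}

\subsection{The locus of fixed type}
From now on we consider varieties over $k$ and identify them with their $k$-points. Let $Z^\circ\subseteq Z_\tau$ be the closed subset where $d$ strictly lowers the level. It is the full preimage of $|\FZip^\tau|$. Since smooth morphisms are open, closures in $|\FZip^\tau|$ can be computed in $Z^\circ$.

Let $\sB\subseteq\prod_q\GL(\KK^q)$ be the group of upper triangular matrices, and let $\sP\supseteq\sB$ be the stabilizer of the filtration by level. An element $g\in\sP$ has a diagonal component $g_\beta$ for each block $\beta$. We set
\[
\sH=\{g\in\sP\mid g_{v_D}=g_{v_C}^{(p)}\text{ for all }v\}\cong R_u(\sP)\rtimes\prod_v\GL_{\tau(v)}.
\]
This connected group acts on $Z^\circ$ by conjugation. The quotient $\sH/(\sH\cap\sB)$ is the flag variety of $\prod_v\GL_{\tau(v)}$.

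\begin{lem}\label{orbits}
The map $d\mapsto\cF_d$ is a bijection from the $\sH$-orbits on $Z^\circ$ to the equivalence classes of derived $F$-zips of type $\tau$ over $k$.
\end{lem}

\begin{proof}
It is well defined, and it is surjective by Theorem \ref{atlas}. Over a field, an equivalence $\cF_d\simeq\cF_{d'}$ is represented by a filtered chain map $g\colon(\KK,d)\to(\KK,d')$. The graded pieces have zero differential, so the $g_\beta$ are the maps induced on their cohomology. They are therefore invertible and compatible with $\varphi_\bullet$. Thus $g\in\sH$.
\end{proof}

\section{Borel orbits of acyclic complexes}\label{sec:borel}

In this section we study the action of $\sB$ on the variety $\mathcal A$ of all acyclic differentials on $\KK$. Note that $Z^\circ$ is a closed $\sB$-stable subset of $\mathcal A$.

\begin{defi}
A \emph{matching} is an involution $\iota$ of $\Omega$ that pairs every element with one of adjacent degree. In each pair, the element of lower degree is the \emph{source} and the other is the \emph{target}. Let $d_\iota\in\mathcal A$ send each source to its target and each target to $0$, and let $O_\iota$ be its $\sB$-orbit. We put
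\begin{align*}
\ell(\iota)&=\#\{(x,x')\mid x<x',\ \deg x=\deg x',\ x\text{ is a source},\ \iota x>\iota x'\},\\
\rho_\iota(x,y)&=\#\{x'\le x\mid\deg x'=\deg x,\ \iota x'\ge y\}\qquad\text{for }\deg y=\deg x+1.
\end{align*}
The \emph{Bruhat order} is defined by $\iota\le\iota'$ if $\rho_\iota\le\rho_{\iota'}$.
\end{defi}

Permutations of $\Omega$ that preserve degrees act on matchings by conjugation; we write this action as $s\iota$. A \emph{simple reflection} $s$ exchanges two adjacent elements $x<x'$ of the same degree. It is an \emph{ascent} of $\iota$ if $\iota x<\iota x'$. It is an ascent of exactly one of $\iota$ and $s\iota$, which we denote by $\min_s\iota$.

\begin{prop}\label{borel}\leavevmode
\begin{enumerate}
\item We have $\mathcal A=\bigsqcup_\iota O_\iota$.
\item If $s$ is an ascent of $\iota$, then $\sB s\sB\cdot O_\iota=O_{s\iota}$ and $\iota\le s\iota$. For every $\iota$ and $s$, we have $\sB s\sB\cdot O_\iota\subseteq O_\iota\cup O_{s\iota}$.
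\item If $\iota\le\iota'$, then $\min_s\iota\le\min_s\iota'$.
\item We have $O_\iota\subseteq\overline{O_{\iota'}}$ if and only if $\iota\le\iota'$. The difference $\dim O_\iota-\ell(\iota)$ does not depend on $\iota$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $d\in\mathcal A$. The space $\ker d^{q+1}\cong\KK^q/\ker d^q$ inherits one complete flag from $\KK^{q+1}$ and one from $\KK^q$. Choose a basis adapted to both, and lift each of its vectors to the lowest possible step of the flag of $\KK^q$. Doing this for all $q$, we obtain a basis $(e_x)_{x\in\Omega}$ adapted to the standard flags, in which $d$ has the form $d_\iota$. We call it a \emph{normal basis}. The number $\rho_\iota(x,y)$ is the rank of $d\colon\KK^q_{\le x}\to\KK^{q+1}/\KK^{q+1}_{<y}$. These ranks are $\sB$-invariant and determine $\iota$.

(2) Let $\sP_s=\sB\cup\sB s\sB$, and let $s=(x\,x')$ be an ascent. Consider the map $x'\mapsto x'+cx$. If $x,x'$ are both sources or both targets, we combine it with $\iota x'\mapsto\iota x'+c\,\iota x$. Otherwise $x$ is a target and $x'$ is a source, and we take it alone. In each case we obtain an element of $\sB$ that fixes $d_\iota$. These elements map onto the root group of $s$ modulo $R_u(\sP_s)$. Therefore $\sB s\sB\cdot d_\iota=\sB s\cdot d_\iota=O_{s\iota}$ and $\sP_sO_\iota=O_\iota\sqcup O_{s\iota}$.

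It follows that $\sP_s\times^\sB O_\iota\to\sP_sO_\iota$ is bijective. Since $\sP_s/\sB=\mathbb P^1$, we obtain
\begin{equation}\label{step}
\dim O_{s\iota}=\dim O_\iota+1,\qquad\overline{O_{s\iota}}=\sP_s\overline{O_\iota}.
\end{equation}
The semicontinuity of ranks now gives $\iota\le s\iota$. The same three cases show that $\ell(s\iota)=\ell(\iota)+1$.

(3) Let $s$ exchange $x_a$ and $x_{a+1}$, where $x_1<x_2<\cdots$ are the elements of one degree. The function $\rho_{\min_s\iota}$ agrees with $\rho_\iota$ except at the arguments $(x_a,y)$ and $(z,x_{a+1})$. There its values are
\[
\max\{\rho_\iota(x_{a-1},y),\ \rho_\iota(x_{a+1},y)-1\}\quad\text{and}\quad\max\{\rho_\iota(z,x_{a+2}),\ \rho_\iota(z,x_a)-1\},
\]
where undefined terms are read as $0$. Both expressions are monotone in $\rho_\iota$.

(4) The ranks $r_q$ of the maps $d^q$ are constant on $\mathcal A$. So there is exactly one matching $\iota_0$ for which every simple reflection is an ascent. It maps the last $r_q$ elements of degree $q$ increasingly onto the first $r_q$ elements of degree $q+1$. For $\deg x=q$ and every $\iota$, we have
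\[
\rho_\iota(x,y)\ge\max\{0,\ r_q-\#\{x'>x\mid\deg x'=q\}-\#\{y'<y\mid\deg y'=q+1\}\},
\]
with equality for $\iota_0$. Hence $\iota_0$ is the least matching. The dimension formula follows from \eqref{step} by induction on $\ell$.

If $O_\iota\subseteq\overline{O_{\iota'}}$, then $\iota\le\iota'$ by semicontinuity. We prove the converse by induction on $\ell(\iota')$; the case $\iota'=\iota_0$ is clear. Otherwise choose $s$ with $\min_s\iota'=s\iota'$. By (3) and induction, $O_{\min_s\iota}\subseteq\overline{O_{s\iota'}}$. So $O_\iota\subseteq\sP_s\overline{O_{s\iota'}}=\overline{O_{\iota'}}$.
\end{proof}

\section{Derived $F$-zips over algebraically closed fields}\label{sec:points}

The two spectral sequences of a derived $F$-zip put two filtrations on each of the spaces $H^n(\gr^iC)$, and they match up the graded pieces. We first classify such data abstractly. Then we show that they determine the derived $F$-zip.

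\subsection{Zip representations}
Let $Q$ be a finite quiver with an integer $\epsilon(a)$ attached to each arrow. At every vertex we fix a total order on the outgoing arrows and one on the incoming arrows.

\begin{defi}
A \emph{zip representation} $V$ of $Q$ consists of
\begin{itemize}
\item a finite-dimensional $k$-vector space $V_v$ for each vertex $v$;
\item two increasing filtrations $F^+$ and $F^-$ of $V_v$, running from $0$ to $V_v$ and indexed by the outgoing and the incoming arrows, respectively;
\item a $\sigma^{\epsilon(a)}$-linear bijection $\theta_a\colon\gr^+_aV_v\to\gr^-_aV_w$ for each arrow $a\colon v\to w$.
\end{itemize}
A \emph{final flag} of $V$ is a family of complete flags of the $V_v$ that refine $F^+$ and are such that every $\theta_a$ respects the induced flags.
\end{defi}

Each one-dimensional step of a final flag contributes to exactly one $\gr^+_a$ and to exactly one $\gr^-_b$. So the maps $\theta_a$ permute the steps. Every cycle of this permutation traces a closed path in $Q$.

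Let $\gamma=(a_t\colon v_t\to v_{t+1})_{t\in\ZZ/l}$ be a band. A \emph{local system} $\mathcal U$ on $\gamma$ consists of finite-dimensional spaces $U_t$ and $\sigma^{\epsilon(a_t)}$-linear bijections $U_t\to U_{t+1}$. It is determined up to isomorphism by its \emph{monodromy}, a $\sigma^{\epsilon(\gamma)}$-linear automorphism of $U_0$, where $\epsilon(\gamma)=\sum_t\epsilon(a_t)$. It defines a zip representation $V(\gamma,\mathcal U)$: we put $V_v=\bigoplus_{v_t=v}U_t$ and place $U_t$ in step $a_t$ of $F^+$ and in step $a_{t-1}$ of $F^-$.

\begin{prop}\label{zip}
Every zip representation $V$ is isomorphic to $\bigoplus_\gamma V(\gamma,\mathcal U_\gamma)$, with local systems $\mathcal U_\gamma$ that are unique up to isomorphism. The final flags of $V$ are in bijection with the families of monodromy-stable complete flags of the $\mathcal U_\gamma$. The cycles of the permutation of any final flag trace bands, and each $\gamma$ occurs $\operatorname{rk}\mathcal U_\gamma$ times.
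\end{prop}

\begin{proof}
Let $Q'$ be the quiver whose vertices are the arrows of $Q$, with an arrow $(a,b)$ from $a$ to $b$ for each composable pair $u\xrightarrow{a}v\xrightarrow{b}w$. Put $\epsilon(a,b)=\epsilon(b)$, and use the orders inherited from $Q$. We define a zip representation $V'$ of $Q'$ by $V'_a=\gr^-_aV_v$. Its filtration $F^+$ is induced by $F^+$ on $V_v$. Its filtration $F^-$ is the image under $\theta_a$ of the filtration that $F^-$ induces on $\gr_a^+V_u$. The map $\theta_{(a,b)}$ is
\[
\gr^+_bV'_a=\gr^+_b\gr^-_aV_v=\gr^-_a\gr^+_bV_v\xrightarrow{\ \theta_b\ }\gr^-_aV'_b.
\]
Bands of $Q$ and $Q'$ correspond bijectively, and this construction sends $V(\gamma,\mathcal U)$ to the representation given by the same local system on the corresponding band.

\emph{Step 1: every isomorphism $f'\colon V'\to\widetilde V'$ comes from an isomorphism $V\to\widetilde V$.}
The maps $f'_a$ on $\gr_a^-V_v$ preserve $F^+$, and the maps $\theta_b^{-1}f'_b\theta_b$ on $\gr^+_bV_v$ preserve $F^-$. The two agree on $\gr^+_b\gr^-_aV_v$ because $f'$ commutes with $\theta_{(a,b)}$. Choose bigradings of $V_v$ and $\widetilde V_v$ that split both filtrations. Define the component of $f_v$ from bidegree $(a,b)$ to bidegree $(a_1,b_1)$ by the first map if $a_1=a$, by the second if $b_1=b$, and as zero otherwise. Then $f_v$ preserves both filtrations and induces the given maps. So $(f_v)$ is the required isomorphism.

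\emph{Step 2: final flags of $V$ and $V'$ correspond bijectively, with the same permutations.}
Suppose that a complete flag of $V_v$ refines $F^+$. A basis adapted to this flag and to $F^-$ shows that it induces the same flag on $\gr^+_b\gr^-_aV_v$ and on $\gr^-_a\gr^+_bV_v$. Hence a final flag of $V$ induces a final flag of $V'$ with the same steps and the same permutation.

Conversely, pull back a final flag of $V'$ along the maps $\theta_b\colon\gr^+_bV_v\to V'_b$. This gives a flag of $V_v$ that refines $F^+$. The flag it induces on $V'_a$ and the given flag of $V_a'$ both refine $F^+$, and they agree on each $\gr^+_bV'_a$. So they are equal. Thus the flag of $V$ is final, and the two constructions are inverse to each other.

\emph{Step 3.}
The representations $V$ and $V'$ have the same total dimension, and $V'$ has at least as many non-zero spaces as $V$. If these numbers are equal, then on each non-zero $V_v$ both filtrations have a single jump. In that case $V$ is a sum of representations $V(\gamma,\mathcal U_\gamma)$ for disjoint simple cycles $\gamma$. This case is reached after finitely many iterations, so Step 1 gives the existence of the decomposition.

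After $e$ iterations, the vertices are the paths of length $e$ in $Q$. For large $e$, any given finite set of bands has therefore become a set of disjoint simple cycles. Then the local systems can be read off from the representation, and a final flag is just a family of stable flags. This proves uniqueness and, by Step 2, the remaining claims.
\end{proof}

\subsection{The classification}
For each $v$, one of the blocks $v_C,v_D$ has even degree. We call it $v^+$ and the other one $v^-$. The blocks $v^+$ and $w^-$ can be paired by a level-lowering differential exactly when their degrees are adjacent and the one of lower degree has the higher level. Inserting the degrees and levels of Construction \ref{model}, we find that this is condition \eqref{arrows} for an arrow $v\to w$.

We restrict $\Gamma$ to the support of $\tau$. We order the arrows $v\to w$ out of $v$ by the blocks $w^-$, and the arrows $u\to v$ into $v$ by the blocks $u^+$. For an arrow ending in degree $m$, we put $\epsilon=-(-1)^m$. Then $\epsilon(\gamma)=-\chi(\gamma)$.

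\begin{construction}
Let $d\in Z^\circ$. For a block $\beta$, let $\KK_{\le\beta}$ be the span of the blocks $\le\beta$ of the same degree, and let $\KK_\beta=\KK_{\le\beta}/\KK_{<\beta}$. For a block $\beta'$ of adjacent degree, let $F_{\beta'}\KK_\beta$ be the image of
\[
\KK_{\le\beta}\cap d\,\KK_{\le\beta'}\ \text{ if }\deg\beta'<\deg\beta,\qquad
\KK_{\le\beta}\cap d^{-1}\KK_{\le\beta'}\ \text{ if }\deg\beta'>\deg\beta.
\]
In a normal basis, $F_{\beta'}\KK_\beta$ is spanned by the $e_x$ with $x\in\beta$ whose partner lies in a block $\le\beta'$. The differential induces isomorphisms $\gr_{\beta'}\KK_\beta\cong\gr_\beta\KK_{\beta'}$, which send $e_x$ to $e_{\iota x}$.

Put $V(d)_v=\KK_{v^+}$, and identify this space with $\KK_{v^-}$ by means of the coordinatewise Frobenius $\KK_{v_C}\to\KK_{v_D}$. The filtrations of $\KK_{v^+}$ and $\KK_{v^-}$ and the above isomorphisms make $V(d)$ a zip representation of $\Gamma$.
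\end{construction}

\begin{lem}\label{lift}
Two points $d,d'\in Z^\circ$ are $\sH$-conjugate if and only if $V(d)\cong V(d')$.
\end{lem}

\begin{proof}
The construction is $\sH$-equivariant. Conversely, an isomorphism $V(d)\cong V(d')$ gives automorphisms $g_\beta$ of the $\KK_\beta$ with $g_{v_D}=g_{v_C}^{(p)}$, which are compatible with the filtrations and with the isomorphisms between graded pieces. We have to lift them to a filtered chain map.

Take a normal basis for $d$. Let $x\in\beta$ be a source with target $y\in\beta'$. Since $g_\beta e_x$ lies in $F_{\beta'}\KK_\beta$, formed with $d'$, it has a lift $u\in\KK_{\le\beta}$ with $d'u\in\KK_{\le\beta'}$. The class of $d'u$ in $\KK_{\beta'}$ agrees with $g_{\beta'}e_y$ modulo the image of $\KK_{\le\beta'}\cap d'\KK_{<\beta}$. After changing $u$ by an element of $\KK_{<\beta}$, the two are equal. Put $ge_x=u$ and $ge_y=d'u$. Doing this for every source defines $g\in\sH$ with $gd=d'g$.
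\end{proof}

Let $\pi\in\mathcal B(\tau)$ contain the band $\gamma$ with multiplicity $m_\gamma$, and let $A=(A_\gamma)\in\prod_\gamma\GL_{m_\gamma}(k)$. Allot $m_\gamma$ of the indices $1,\dots,\tau(v)$ to each visit of $\gamma$ to $v$. Every arrow $v_t\to v_{t+1}$ of $\gamma$ then singles out a subspace of $\KK_{v_t^+}$ and one of $\KK_{v_{t+1}^-}$. We map the one of lower degree to the other, by $A_\gamma$ for one chosen arrow of $\gamma$ and by the identity matrix for the rest. This defines a point $d(\pi,A)\in Z^\circ$. Its zip representation is $\bigoplus V(\gamma,\mathcal U_\gamma)$, where $\mathcal U_\gamma$ has rank $m_\gamma$. The matrix of its monodromy is a Frobenius twist of $A_\gamma^{\pm1}$.

\begin{theorem}\label{points}
The derived $F$-zips of type $\tau$ over $k$ are classified by the pairs consisting of $\pi\in\mathcal B(\tau)$ and a conjugacy class in $\prod_{\chi(\gamma)=0}\GL_{m_\gamma}(k)$. This classification is compatible with direct sums.
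\end{theorem}

\begin{proof}
By Lemmas \ref{orbits} and \ref{lift}, Proposition \ref{zip} and the construction of $d(\pi,A)$, they are classified by the families of local systems on bands of total content $\tau$. If $\chi(\gamma)\neq0$, the monodromy is semilinear for a non-zero power of $\sigma$. By Lang's theorem it then fixes a basis, so the rank is the only invariant. If $\chi(\gamma)=0$, the monodromy is linear and the invariant is its conjugacy class.
\end{proof}

The objects $\cF(\gamma)$ of the introduction correspond to local systems of rank one. The objects $\cF(\gamma,\lambda,m)$ correspond to Jordan blocks of size $m$ with eigenvalue $\lambda$.

\subsection{Finiteness and smoothness}
A closed path that passes between the degrees $n$ and $n+1$ does so in both directions. If its content is at most $\tau$, then \eqref{arrows} shows that these two degrees are linked.

\begin{theorem}\label{finite}
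The set $\pi_0\FZip^{\le\tau}(k)$ is finite if and only if \textup{(F)} holds.
\end{theorem}

\begin{proof}
By Theorem \ref{points}, the set is infinite exactly when some band of content at most $\tau$ has $\chi=0$. Put $u_n=(\min I_n,n)$ and $v_n=(\max I_n,n)$.

Suppose that (F) fails. Then either there are linked degrees $n,n+1$ with $h_n,h_{n+1}\ge2$, or some $n$ is linked to both $n-1$ and $n+1$ and $h_{n\pm1}=1$. For even $n$, we take in these two cases the bands
\[
u_n\to v_{n+1}\to u_{n+1}\to v_n\to u_n,\qquad u_n\to u_{n+1}\to v_n\to u_{n-1}\to u_n.
\]
For odd $n$, we exchange the letters $u$ and $v$. These bands have content at most $\tau$ and $\chi=0$.

Suppose that (F) holds, and let $\gamma$ have content at most $\tau$. If $\gamma$ stays in one degree, then $\chi(\gamma)\ne0$. Otherwise it passes between two linked degrees. These cannot both have $h=1$, so we may call them $n$ and $m$ with $h_n\ge2$. By (F), we have $h_m=1$, and $m$ is the only degree linked to $n$. So $\gamma$ visits degree $m$ exactly once, and all its other vertices have degree $n$. By \eqref{arrows}, the vertices before and after this visit have different weights. Hence $\gamma$ visits degree $n$ at least twice, and $\chi(\gamma)\neq0$.
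\end{proof}

\begin{theorem}\label{smooth}
The derived stack $\FZip^{\le\tau}$ is smooth if and only if \textup{(S)} holds.
\end{theorem}

\begin{proof}
Smoothness means that $\TT_\cF$ has no cohomology in positive degrees at any geometric point. Consider a point $\cF=\bigoplus_n\cF_n[-n]$, where the $\cF_n$ are classical $F$-zips. By Proposition \ref{tangent}, the complex $\TT_\cF$ is the sum over all $(n,m)$ of the complexes
\[
\delta_{n,m}\colon N_C\oplus N_D^<\longrightarrow N_M,
\]
formed for the pair $(\cF_n,\cF_m)$ and placed in degrees $m-n-1$ and $m-n$. The two terms are vector spaces of the same dimension. So $\FZip$ is smooth at $\cF$ if and only if $\delta_{n,m}$ is bijective for all $n<m$.

Assume (S). Then no two degrees are linked. By Theorem \ref{points}, every point of $\FZip^{\le\tau}$ is of the above form. For $n<m$, the first alternative in (S) gives $N_C=N_M$ and $N_D^<=0$. The second gives $N_C=0$ and $N_D^<=N_M$. In both cases $\delta_{n,m}$ is bijective.

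Now let (S) fail for some $n<m$. The relative position of the two filtrations of a classical $F$-zip is arbitrary. So we can choose $\cF_n$ and $\cF_m$ of types $\tau(-,n)$ and $\tau(-,m)$, with bases adapted to both filtrations, as follows. One basis vector $x$ of $\cF_n$ has $C$-weight $\min I_n$ and $D$-weight $\max I_n$. One basis vector $y$ of $\cF_m$ has $C$-weight $\max I_m$ and $D$-weight $\min I_m$. The map that sends $x$ to $y$ and kills the other basis vectors lies in $N_C\cap N_D^<$. So $\delta_{n,m}$ is not injective.
\end{proof}

\section{Strata and their closures}\label{sec:strata}

Let $Z_\pi\subseteq Z^\circ$ be the preimage of $X_\pi$. We compare it with one Borel orbit.

\subsection{Reduced matchings}
A matching $\iota$ with $d_\iota\in Z^\circ$ pairs the $+$ blocks with the $-$ blocks. It is thus the same as a permutation of the set $\{(v,t)\mid1\le t\le\tau(v)\}$ that moves along arrows of $\Gamma$. The group $W=\prod_v\mathfrak S_{\tau(v)}$ acts on such permutations by conjugation. We call $\iota$ \emph{reduced} if it is increasing on every block $v^+$.

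\begin{lem}\label{reduced}
Taking cycles is a bijection from the reduced matchings to $\mathcal B(\tau)$. If we identify the two sets, then $Z_\pi=\sH\cdot O_\pi$ and $\overline{Z_\pi}=\sH\cdot\overline{O_\pi}$. The set $Z_\pi$ is irreducible, and $\dim Z_\pi-\ell(\pi)$ depends only on $\tau$.
\end{lem}

\begin{proof}
Let $d\in O_\iota\subseteq Z^\circ$, and use a normal basis. The standard flag of $V(d)_v$ refines $F^+$ if and only if the block of $\iota x$ is a non-decreasing function of $x\in v^+$. The maps $\theta$ send $e_x$ to $e_{\iota x}$. Hence the standard flag is final if and only if $\iota$ is reduced, and its permutation is then $\iota$.

Every $V(d)$ has a final flag, since every monodromy has a stable flag. The group $\sH$ acts transitively on flags. So Proposition \ref{zip} shows that the cycles of a reduced matching form an element of $\mathcal B(\tau)$, and that every element arises in this way. It also shows that $Z_\pi$ is the union of the $\sH\cdot O_\iota$ over the reduced $\iota$ with cycles $\pi$.

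There is only one such $\iota$. Indeed, attach to $(v,t)$ its itinerary, the periodic path traced by its forward orbit. As $\iota$ is reduced, the elements $(v,1),(v,2),\dots$ are listed in the lexicographic order of their itineraries. Moreover, the permutation is increasing on each set of elements with the same itinerary. These two rules recover $\iota$ from $\pi$.

Thus $Z_\pi$ is the image of the irreducible variety $\sH\times^{\sH\cap\sB}O_\pi$. The fiber over $d$ is the set of final flags of $V(d)$. A monodromy with $\chi(\gamma)\ne0$ has finitely many stable flags, namely those rational over a finite field. The same is true of a linear monodromy with distinct eigenvalues. So some non-empty fiber is finite, and
\[
\dim Z_\pi=\dim O_\pi+\dim\sH/(\sH\cap\sB).
\]
Proposition \ref{borel}(4) now gives the dimension formula. The formula for $\overline{Z_\pi}$ holds because $\sH/(\sH\cap\sB)$ is proper.
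\end{proof}

Since $\sH$ and $O_\pi$ are defined over $\FF_p$, the lemma also shows that $X_\pi$ is a well-defined irreducible subset of $|\FZip^\tau|$, independent of $k$.

\subsection{Closure relations}

\begin{theorem}\label{closure}
For $\pi,\pi'\in\mathcal B(\tau)$, the following are equivalent:
\begin{enumerate}
\item $X_{\pi'}$ meets $\overline{X_\pi}$;
\item $X_{\pi'}\subseteq\overline{X_\pi}$;
\item $y\pi'y^{-1}\le\pi$ for some $y\in W$.
\end{enumerate}
The $X_\pi$ are locally closed. If the three conditions hold, then $X_{\pi'}$ has codimension $\ell(\pi)-\ell(\pi')$ in $\overline{X_\pi}$, computed in the smooth chart $Z_\tau$.
\end{theorem}

\begin{proof}
We may work in $Z^\circ$. Let $(y,z)\in W\times W$ act by $y$ on the $+$ blocks and by $z$ on the $-$ blocks, so that $(y,y)\pi'=y\pi'y^{-1}$. On $W$ we use the usual Bruhat order. We need three consequences of Proposition \ref{borel}.

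(a) \emph{We have $\sB(y,1)\sB\cdot O_{\pi'}=O_{(y,1)\pi'}$, and $(z,1)\pi'\le(y,1)\pi'$ for $z\le y$.}
As $\pi'$ is reduced, a simple reflection $s\in W$ with $sy>y$ gives an ascent of $(y,1)\pi'$. The first claim follows by induction on the length of $y$. The second follows because $(z,1)$ lies in the closure of $\sB(y,1)\sB$.

(b) \emph{We have $\sB(1,y)\sB\cdot O_\iota\subseteq\bigcup_{z\le y}O_{(1,z)\iota}$.}
This follows from Proposition \ref{borel}(2), applied along a reduced word for $y$.

(c) \emph{If $\iota\le\iota'$ and $z\in W$, then $(1,z')\iota\le(1,z)\iota'$ for some $z'\le z$.}
For a simple reflection $s$, we have $\min_s\iota\le\min_s\iota'\le s\iota'$. Induction on the length of $z$ gives the general case.

Assume (1). By Lemma \ref{reduced}, there is an $h\in\sH$ such that $hO_{\pi'}$ meets $\overline{O_\pi}$. The Bruhat decomposition gives $h\in\sB(y,y)\sB$ for some $y\in W$. By (a) and (b), there is then a pair $z\le y$ with $(y,z)\pi'\le\pi$. Among all such pairs, choose one with $y$ of minimal length. We have $(z,1)\pi'\le(y,1)\pi'$ by (a). So (c) provides $z'\le z$ with
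\[
(z,z')\pi'\le(y,z)\pi'\le\pi.
\]
By minimality $z=y$, which proves (3).

Assume (3). If all $A_\gamma$ are diagonal, then $d(\pi',A)$ is a monomial matrix whose matching is $W$-conjugate to $\pi'$. It is therefore $\sH$-conjugate to a point of $O_{y\pi'y^{-1}}\subseteq\overline{O_\pi}$, and so it lies in $\overline{Z_\pi}$. By Theorem \ref{points}, the same holds whenever the $A_\gamma$ with $\chi(\gamma)=0$ are diagonalizable. These $A$ are dense, so $d(\pi',A)\in\overline{Z_\pi}$ for all $A$. This proves (2), and (2) clearly implies (1).

Disjoint irreducible constructible sets have different closures. Hence (2) defines a partial order $\preceq$, and $Z_\pi=\overline{Z_\pi}\setminus\bigcup_{\pi'\prec\pi}\overline{Z_{\pi'}}$ is locally closed. The codimension is given by Lemma \ref{reduced}.
\end{proof}

\section{Applications and problems}\label{sec:appl}

\subsection{Smooth proper families}

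\begin{cor}
Let $f\colon Y\to T$ be a smooth proper morphism of $\FF_p$-schemes, with $T$ quasi-compact. The sets $T_\pi$ of points whose geometric fiber has a derived $F$-zip in $X_\pi$ form a finite partition of $T$ into locally closed subsets. If the Hodge numbers of the fibers are constant, then $\overline{T_\pi}\subseteq\bigcup_{\pi'\preceq\pi}T_{\pi'}$.
\end{cor}

\begin{proof}
The derived $F$-zip of $f$ defines a morphism $T\to\FZip$ (see \cite[Example 3.67]{Yay}). By quasi-compactness, it factors through some $\FZip^{\le\tau}$. Now apply Theorem \ref{closure} to each type $\tau'\le\tau$.
\end{proof}

This extends the Ekedahl--Oort decomposition of \cite{MW} to families whose spectral sequences need not degenerate.

\begin{example}
Condition (S), and hence (F), holds for the Hodge numbers of curves and of K3 surfaces. In characteristic $2$, it also holds for Enriques surfaces of types $\ZZ/2\ZZ$ and $\mu_2$ (see \cite[Section 5.1]{Yay} for their Hodge numbers). Enriques surfaces of type $\alpha_2$ and abelian surfaces have $I_1=\{0,1\}$ and $I_2=\{0,1,2\}$. For these two types, $\FZip^{\le\tau}$ is not smooth and has infinitely many points. We make no claim about which of these points come from varieties.
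\end{example}

\subsection{Jumping type}
Finally, we show that the equivalence of (1) and (2) in Theorem \ref{closure} fails between different types.

Take basis vectors $x,y,w,z$ with (weight, degree) equal to $(0,0)$, $(1,1)$, $(-1,1)$ and $(0,2)$. For $\lambda\in k^\times$, define a derived $F$-zip $\mathcal G_\lambda$ as follows. The filtration $C^\bullet$ is the descending weight filtration for the differential $x\mapsto y$, $w\mapsto z$. The filtration $D_\bullet$ is the ascending weight filtration for the differential $x\mapsto\lambda w$, $y\mapsto z$. Both complexes are acyclic, and $\varphi_\bullet$ is the identity on the basis. The $\mathcal G_\lambda$ form the one-parameter family attached to the band $x\to y\to z\to w\to x$.

\begin{prop}\label{jump}
The objects $\mathcal G_\lambda\oplus\mathcal G_\mu[-1]$ lie in a single stratum $X_\pi$. The closure in $|\FZip|$ of the stratum $\{0\}$ meets $X_\pi$ but does not contain it.
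\end{prop}

\begin{proof}
These objects are given by monomial differentials with the same matching, so they lie in one stratum. Over $k[t]$, multiplication by $t$ on $C^\bullet$ and by $t^p$ on $D_\bullet$ is an endomorphism of $\mathcal G_\lambda$; there is no condition on $M$ because $M\simeq0$. Its fiber is a derived $F$-zip over $k[t]$ that vanishes for $t\ne0$ and equals $\mathcal G_\lambda\oplus\mathcal G_\lambda[-1]$ at $t=0$. So the closure of $\{0\}$ meets $X_\pi$.

On the open substack of $t_0\FZip$ where $M\simeq0$, consider the line bundle $\mathcal L=\bigotimes_i\det\gr^iC$ (see \cite{KM}). The acyclic filtered complex $C^\bullet$ gives a trivialization $t_C$ of $\mathcal L$. In the same way, $D_\bullet$ and $\varphi_\bullet$ give a trivialization $t_D$ of $\mathcal L^{\otimes p}$. So $t_D/t_C^p$ is a regular function on this substack. It is constant on the closure of the $\FF_p$-point $0$. On $\mathcal G_\lambda\oplus\mathcal G_\mu[-1]$ it takes the value $\pm(\lambda/\mu)^{\pm1}$, which is not constant. Hence the closure of $\{0\}$ does not contain $X_\pi$.
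\end{proof}

A complete description of the specializations between different types must therefore involve the eigenvalues of the monodromy as well as the bands. We leave this problem open.

\end{document}
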